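# The Verlinde formula for an automorphism of the curve

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a compact Riemann surface of genus $g\ge2$, and $M_r^d$ the moduli space of semi-stable bundles of rank $r$ and fixed determinant of degree $d$. For $r$ prime, Beauville [B] found the dimension of the spaces of theta functions on each component $M_r^d/J_r$ of $M_{{\bf PGL}_r}$, by computing the character of the group $J_r$ of $r$-torsion line bundles. The automorphisms of $X$ also act on theta functions, and the dimension is only the value of their character at the identity.

In this paper we compute the whole character. Theorem 2.5 expresses as a finite sum the trace of *any* automorphism $\varphi$ of $X$. It holds for any group $G$ with semi-simple identity component, on each component of the moduli stack, and for any positive line bundle. One may compose $\varphi$ with a twist by the centre or with an outer automorphism, so that for $g\ge3$ every automorphism of $M_r^d$ is covered (4.6).

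In general the formula involves finitely many roots of unity, defined by an action on the fibres of the line bundle. For determinant bundles we evaluate them, and obtain
$$\operatorname{Tr}\varphi=\sum_j S_{0j}^{\,2-2g_0-m}\,R_1(j)\cdots R_m(j).$$
Here $g_0$ is the genus of $X/\varphi$, $m$ is the number of branch points, and the $R_i$ are explicit Gauss sums (Theorem 4.3). The case of ${\bf PGL}_r$, $r$ prime, is written out in Corollary 4.4.

The case where the curve is not moved has been much studied since [B]. See Oprea [O] for ${\bf PGL}_r$, Alekseev–Meinrenken–Woodward [A-M-W] and Meinrenken [M] for non simply connected groups, and Hong [H] and Deshpande–Mukhopadhyay [D-M] for outer automorphisms. For $\varphi\ne1$ and $G$ simply connected, Andersen [A] expressed the trace by integrals over the fixed loci. For ${\bf SL}_r$ a closed formula follows from [A-U] and the invariants of Seifert manifolds computed in [H-T]. The shape of the general answer was predicted by physicists [Ba], [B-T]. We know of no earlier proof for an arbitrary $\varphi$, even for ${\bf PGL}_r$ with $r$ prime.

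We follow the strategy of Teleman and Woodward [T-W], who treat $\varphi=1$ for connected groups with free fundamental group. Hecke correspondences show that only regular elements of $G$ matter, and localization then reduces the problem to abelian varieties, where we apply the Lefschetz formula as in [B]. Here the Hecke correspondences are taken along a whole orbit of $\varphi$, and the abelian varieties parametrize bundles on the orbifold $[X/\varphi]$.

## 1. The moduli stack

**(1.1)** We write $e(t)=\exp(2\pi it)$, and $\det'$ for the product of the non-zero eigenvalues. Traces on $H^*$ are alternating sums.

Let $\varphi$ be an automorphism of $X$ of order $n$. Let $\mathcal X=[X/\langle\varphi\rangle]$ be the quotient orbifold, and $X_0$ the quotient curve, of genus $g_0$. Let $O_1,\dots,O_m$ be the non-free orbits. The orbit $O_i$ has $n/n_i$ points, and $\varphi^{n/n_i}$ acts on their tangent spaces by $\zeta_i=e(b_i/n_i)$. We fix a point $x$ with a free orbit $O$, and a point above $x$ in the universal cover.

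Let $\Pi$ be the group of pairs $(j,\psi)$, where $j\in{\bf Z}$ and $\psi$ lifts $\varphi^j$ to the universal cover. It contains $\pi_1(X)$ and the central element $z=(n,\mathrm{id})$, and $\Pi/\langle z\rangle=\pi_1(\mathcal X)$. The standard presentation of $\pi_1(\mathcal X)$ lifts to the following presentation of $\Pi$:
$$z\ \text{central},\qquad u_i^{n_i}=z,\qquad \prod_{j=1}^{g_0}[A_j,B_j]\prod_{i=1}^m u_i^{\beta_i}=1 .$$
Here $u_i$ lifts $\varphi^{n/n_i}$ and fixes a point above $O_i$, and $\beta_ib_i\equiv1 \pmod{n_i}$. The sum $\sum\beta_i/n_i$ is an integer, and we have chosen the $\beta_i$ so that it is $0$.

A homomorphism from $\Pi$ to a finite group is the same as a Galois covering of $X$ with that group, not necessarily connected, trivialized at $x$ and equipped with a lift of $\varphi$.

**(1.2)** Let $G$ be a complex linear algebraic group with $G^0$ semi-simple, and put $\Gamma=G/G^0$. Let $\sigma:\Pi\to\Gamma$ be a homomorphism and $Y\to X$ the corresponding covering. We denote by $\mathcal M_\sigma(G)$ the stack of $G$-bundles $E$ with an isomorphism $E/G^0\cong Y$, and use the same notation for other groups.

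The automorphism $\varphi$ acts on $\mathcal M_\sigma(G)$ by direct image. A fixed point is a pair $(E,\tilde\varphi)$, where $\tilde\varphi:E\to E$ covers the given lift of $\varphi$ to $Y$. If $G$ is connected, $\mathcal M_\sigma(G)$ is the stack $\mathcal M_G$ of all $G$-bundles. In general, taking invariants under the automorphisms of the coverings gives
$$\operatorname{Tr}(\varphi\,|\,H^*(\mathcal M_G,L))=\frac1{|\Gamma|}\sum_\sigma\operatorname{Tr}(\varphi\,|\,H^*(\mathcal M_\sigma(G),L)).\tag{1.2 a}$$

**(1.3)** We fix a $\varphi$-stable union $\mathcal M$ of components of $\mathcal M_\sigma(G)$, and a line bundle $L$ on $\mathcal M$ with a lift of $\varphi$ of finite order. Thus a finite cyclic group $\Psi$, with generator still denoted by $\varphi$, acts on $Y$, $\mathcal M$ and $L$.

Identify $H^4(BG,{\bf Q})$ with the rational $G$-invariant symmetric bilinear forms on $\mathfrak g$, so that $2\,\mathrm{ch}_2(V)$ is the trace form $\operatorname{Tr}_V$. We say that $L$ has *level* $k$ if $c_1(L)=-\frac12\int_Xk$ in rational cohomology. For instance $\mathcal D_V=\det R\Gamma(X,E(V))^{-1}$ has level $\operatorname{Tr}_V$. **We assume that $L$ has a level $k$, and that**
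$$\kappa=k+\tfrac12\operatorname{Tr}_{\mathfrak g}$$
**is positive definite on coweights.**

These assumptions lose no generality. Only the components fixed by $\varphi$ contribute to the trace, and on each of them a lift of $\varphi$ can be rescaled to have finite order. We may replace $G$ by the inverse image of $\sigma(\Pi)$, and in the proofs we therefore assume $\sigma$ surjective. Since $BG^0$ is rationally a product of Eilenberg–MacLane spaces, the $H^2$ of a component is the space of forms invariant under $G^0$ and $\sigma(\pi_1X)$ (compare [A-B]). So a $\varphi$-invariant line bundle on it has a level. Finally, $L$ has no sections if $k$ is negative on a simple factor.

**(1.4)** Let $T$ be a maximal torus, $N$ its normalizer in $G$, $W=N/T$, and $W_0\subset W$ the Weyl group of $G^0$. A semi-simple element $f\in G$ is *regular* if the identity component $S$ of its centralizer $Z_f$ is a torus. The centralizer of $S$ in $G^0$ is then a maximal torus [St].

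Call $h\in N$ *good* if it fixes a regular element of $\mathfrak t$. Every regular $G^0$-conjugacy class meets the good elements in exactly one $(N\cap G^0)$-class. If $f$ is good and regular, then $Z_f\subset N$ and $S=(T^f)^0$.

For $f$ regular put $\Delta(f)=\det'(1-\operatorname{Ad}f)$. On each component of $G$ this is a coefficient of the characteristic polynomial of $1-\operatorname{Ad}f$. It therefore extends to a regular class function, which vanishes at the non-regular semi-simple elements. For $h$ good, $\Delta(h)=\det'(1-h|\mathfrak t)\det(1-h|\mathfrak g/\mathfrak t)$.

**(1.5)** Let $\xi$ be a rational coweight and $H=G_\xi$ its centralizer. Let $\mathfrak r$ be the sum of its positive eigenspaces in $\mathfrak g$, and $P_\xi=H\exp\mathfrak r$. An $H$-bundle $E$ is *semi-stable of slope $\xi$* if, for each irreducible representation $V$, the bundle $E(V)$ is semi-stable with slope the weight of $\xi$ on $V$.

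Every $G$-bundle has a canonical reduction to some $P_\xi$ whose associated $H$-bundle is semi-stable of slope $\xi$ ([A-B], [Be]). This stratifies $\mathcal M$ by smooth substacks $\mathcal S_\xi$, indexed by a discrete set of dominant coweights fixed by $\sigma(\pi_1X)$. The union of the strata with $\kappa(\xi,\xi)\le R$ is open. The stack $\mathcal Z_\xi$ of the corresponding $H$-bundles has a projective good moduli space; for disconnected groups this is [O-R-T, Theorem 1.1].

If $\xi$ acts trivially on $V$ and $E\in\mathcal Z_\xi$, then $E(V)(-x)$ has no sections. Hence a section of $E(V)$ is determined by its value at $x$, and the existence of a section with a given value is a closed condition. Apply this to closed equivariant embeddings of $H$, and of $H/H'$ for a reductive subgroup $H'$ containing $\xi$. We get two facts.

* The bundles of $\mathcal Z_\xi$ trivialized at $x$, or along $O$, form a smooth variety, affine over the moduli space.
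* The analogous variety for $H'$ is a closed subvariety of it.

**(1.6)** Let $F$ be the tensor product of $L$ with a vector bundle associated to the fibres of $E$ along $O$. By [T-W, §1] (see [H-L, §5] for general strata), the cohomology of $F$ with supports in $\mathcal S_\xi$ has a filtration with associated graded space $H^*(\mathcal Z_\xi,F\otimes\mathcal E_\xi)$, where
$$\mathcal E_\xi=\operatorname{Sym}\big((R\Gamma E(\mathfrak r)[1])^\vee\big)\otimes\operatorname{Sym}\mathfrak n\otimes\det\mathfrak n\,[-\operatorname{rk}\mathfrak n],\qquad \mathfrak n=H^1(X,E(\mathfrak r^*)).$$
This complex is graded by the weights of $\xi$, with perfect graded pieces. It is a formal inverse of $\lambda_{-1}(\nu_\xi^*)$, where $\nu_\xi=-R\Gamma(X,E(\mathfrak g/\mathfrak h))$.

Only the part of weight $0$ has cohomology. The weight of $L$ is $-k(\xi,\xi)$, and that of $\det\mathfrak n$ is $-\sum_{\alpha(\xi)>0}\alpha(\xi)(\alpha(\xi)+g-1)$. So all weights of $L\otimes\mathcal E_\xi$ are at most $-\kappa(\xi,\xi)$. Hence finitely many strata contribute, and $H^*(\mathcal M,F)$ is finite-dimensional. For $F=L$ only the semi-stable stratum contributes. In particular, if $L$ comes from the moduli space, it has the same sections there.

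The next result is known for connected groups [T].

**Proposition 1.7.** *$H^i(\mathcal M,L)=0$ for $i>0$.*

*Proof.* Let $U$ be a component of the variety of semi-stable bundles trivialized at $x$, and $M=U/\!/G^0$. By (1.6) we must show that $H^i(U,L)^{G^0}=0$.

The bundle $\omega_U$ has level $-\operatorname{Tr}_{\mathfrak g}$, so $A=L\otimes\omega_U^{-1}$ has positive level. A multiple of this level is the trace form of an embedding $G\subset{\bf SL}(V)$. By (1.5) the map $M\to M_{{\bf SL}(V)}$ is affine, hence finite. Since $c_1(A)$ is a positive multiple of the pull-back of the theta class, a power of $A$ descends to an ample bundle on $M$.

Put $\tilde U=\operatorname{Spec}_U\bigoplus_{j\ge0}A^j$ and $\tilde M=\tilde U/\!/G^0$. Then $\tilde M$ has rational singularities [Bo] and a proper, generically finite map to an affine variety. By Grauert–Riemenschneider, $H^i(\tilde M,\omega_{\tilde M})=0$ for $i>0$. Now $L$ is a summand of $\omega_{\tilde U}=\bigoplus_{j\ge1}\omega_U\otimes A^j$. So it suffices to show that contraction with a basis of $\mathfrak g$ identifies the invariant top forms on $\tilde U$ with $\omega_{\tilde M}$.

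It is enough to check this over a saturated open subset of $U$ whose complement has codimension $\ge2$, because the inverse image of a divisor of $\tilde M$ has codimension $1$. Over the stable locus it follows from Luna's slice theorem.

A non-stable point has a reduction of slope $0$ to some $P_\lambda$ with $\lambda\neq0$. Such points have codimension at least $(g-1)\dim G/P_\lambda$, so they can fill a divisor only if $g=2$ and $\dim G/P_\lambda=1$. In that case a general point of the divisor degenerates to a stable $G_\lambda$-bundle for which $E(\mathfrak r)$ is a non-trivial line bundle of degree $0$. Its orbit is closed, and its stabilizer has identity component ${\bf C}^*$. This group acts trivially on $A$, and has exactly two non-zero weights on the slice, opposite to each other. In coordinates $(y_1,y_2,y')$, the invariant form $F(y_1y_2,y')\,dy_1dy_2dy'$ contracts to a constant multiple of $F\,d(y_1y_2)\,dy'$. So the identification holds there too. ∎

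## 2. The fixed points

**(2.1)** Let $f$ be a regular element of finite order in the component $\sigma(z)$ of $G$. Let $S=Z_f^0$, let $\Lambda$ be its coweight lattice, and put
$$\Phi_f=Z_f/S,\qquad \Phi_f^0=\ker(\Phi_f\to\Gamma),\qquad d_f=\det(\kappa|\Lambda).$$

An *$f$-bundle* is a $Z_f$-bundle $E$, with a trivialization of $E/S$ at $x$ and a lift $\tilde\varphi$ of $\varphi$, such that $\tilde\varphi^n=f$ and the monodromy $\rho:\Pi\to\Phi_f$ of $E/S$ lifts $\sigma$. It defines a fixed point of $\varphi$ in $\mathcal M_\sigma(G)$.

The element $u_i$ acts on the fibre at its fixed point by some $a_i\in Z_f$. This element lies above $\rho(u_i)$, satisfies $a_i^{n_i}=f$, and is defined up to $S$-conjugacy. We call $(\rho,a)=(\rho;a_1,\dots,a_m)$ the *type* of $E$.

The *slope* $\xi\in\Lambda_{\bf Q}^\Pi$ is the degree of the $S$-bundle obtained from $E$ on a suitable étale cover, divided by the degree of the cover. For $\eta\in\Lambda$, modifying $E$ by $\eta$ at $x$, and equivariantly along $O$, gives an $f$-bundle $E(\eta)$ of the same type. Its slope is $\xi$ plus $n$ times the projection of $\eta$ on the invariants.

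Fix $\rho$. It makes $\Lambda$ a local system and $S$ a sheaf of tori on $\mathcal X$. The $f$-bundles with monodromy $\rho$ are the sections of a gerbe under this sheaf. Let $\Lambda_0$ be the direct image of $\Lambda$ on $X_0$. The Leray spectral sequence gives $H^3(\mathcal X,\Lambda)=\bigoplus H^3({\bf Z}/n_i,\Lambda)$, and an exact sequence
$$0\to H^1(X_0,\Lambda_0)\to H^1(\mathcal X,\Lambda)\to\bigoplus_iH^1({\bf Z}/n_i,\Lambda)\to H^2(X_0,\Lambda_0)\to H^2(\mathcal X,\Lambda)\to\bigoplus_iH^2({\bf Z}/n_i,\Lambda)\to0,\tag{2.1 a}$$
in which $H^2(X_0,\Lambda_0)$ is the group of coinvariants $\Lambda_\Pi$. Together with the exponential sequence, this shows the following.

* The only obstruction to existence is the existence of the $a_i$, and every choice of them occurs.
* The components of the stack of these $f$-bundles form a torsor under $H^2(\mathcal X,\Lambda)$. Those of a given type form one orbit of $\Lambda$.
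* The coarse space $Q$ of a component is a torsor under the abelian variety $H^1(\mathcal X,\Lambda_{\bf R})/H^1(\mathcal X,\Lambda)$.
* The automorphism group of an $f$-bundle is $S^\Pi$, and $\pi_0(S^\Pi)$ is the torsion of $H^1(\mathcal X,\Lambda)$.

We write $C=(S^\Pi)^0$.

**(2.2)** Let $V$ be a representation of $Z_f$, with eigenspaces $V_\lambda$ for $f$. Let $\chi_\mu(V)$ be the multiplicity of the eigenvalue $\mu$ of $\tilde\varphi$ on $R\Gamma(X,E(V))$. Riemann–Roch on $X_0$ gives the Chevalley–Weil formula: with $\lambda=\mu^n$,
$$\chi_\mu(V)=\frac{\deg E(V_\lambda)}n+(1-g_0)\dim V_\lambda-\sum_{i}\sum_{l=1}^{n_i-1}\frac l{n_i}\dim\ker\big(a_i-\zeta_i^l\mu^{n/n_i}\,|\,V\big).\tag{2.2 a}$$
Since $\mathfrak g$ is self-dual,
$$\chi_\mu(\mathfrak g)+\chi_{1/\mu}(\mathfrak g)=(2-2g_0-m)\dim\mathfrak g_\lambda+\sum_i\dim\ker(a_i-\mu^{n/n_i}\,|\,\mathfrak g).\tag{2.2 b}$$

Put $\delta=\prod_{\mu\ne1}(1-\mu^{-1})^{\chi_\mu(\mathfrak g)}$. We have $\prod_{\mu^l=\lambda}(1-\mu)=1-\lambda$ and $\prod_{\mu^l=1,\,\mu\neq1}(1-\mu)=l$, and also $\chi_1(\mathfrak g)=\dim C-\dim Q$. Hence (2.2 b) gives
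$$n^{\dim Q-\dim C}\,|\delta|=\Delta(f)^{1-g_0-m/2}\prod_i\Big(\Delta(a_i)\,n_i^{-\operatorname{rk}\Lambda^{a_i}}\Big)^{1/2}.\tag{2.2 c}$$

Let $\varepsilon_L$ be the scalar by which $\tilde\varphi$ acts on the fibre of $L$ at $E$; we set $\varepsilon_L=0$ if $E$ is not in $\mathcal M$. The *phase*
$$\varepsilon=\varepsilon_L\cdot\delta/|\delta|$$
is zero or a root of unity, and is constant on each $Q$. The quantities $\varepsilon_L$ and $\delta$ also make sense at $(E,\tilde\varphi s)$ for $s\in C$.

**Lemma 2.3.** *There is a sublattice $\Lambda'\subset\Lambda$ of finite index such that, for $\eta\in\Lambda'$ and $s\in C$ with $fs^n$ regular,*
$$(\varepsilon_L\delta)(E(\eta),\tilde\varphi s)=(\varepsilon_L\delta)(E,\tilde\varphi s)\cdot s^{-n\kappa(\eta,\cdot)}.$$

*Proof.* Take $\eta$ in the coroot lattice. Trivialize $E$ near $x$, and transport the trivialization along $O$ by $\tilde\varphi$. Hecke modifications give an equivariant map $\mathrm{Gr}^n\to\mathcal M_\sigma(G)$, where $\mathrm{Gr}$ is the neutral component of the affine Grassmannian, and $\varphi$ acts on $\mathrm{Gr}^n$ by a cyclic shift composed with $f$. In particular $E$ and $E(\eta)$ lie in the same component of $\mathcal M_\sigma(G)$.

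The pull-back of $L$ is determined by $k$, and its linearization is unique up to a scalar. So the ratio $\varepsilon_L(E(\eta))/\varepsilon_L(E)$ does not depend on $E$. It is therefore a character of $\eta$, of finite order. Moreover $C$ acts on $L$ with weight $-k(\xi,\cdot)$.

Put $h=fs^n$, and let $\alpha$ run over the non-zero weights of $S$ in $\mathfrak g$. The modification multiplies $\delta$ by
$$\prod_\alpha\det(1-h^{-1}|\mathfrak g_\alpha)^{\alpha(\eta)}=\prod_{\alpha>0}\det(-h^{-1}|\mathfrak g_\alpha)^{\alpha(\eta)}.$$
This is $s^{-n\operatorname{Tr}_{\mathfrak g}(\eta,\cdot)/2}$ times a character of $\eta$ of finite order. Take for $\Lambda'$ the common kernel of the two characters. ∎

**(2.4)** Thus $\varepsilon$ is periodic on the set of components of a given type. We denote its mean value by $\langle\varepsilon\rangle_{\rho,a}$.

For $a\in Z_f$, let $d_f(a)$ be the absolute value of the determinant of the pairing $\kappa$ between $\Lambda^a$ and $\Lambda/(1-a)\Lambda$ modulo torsion. If $a^{n_i}=f$, put
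$$w_i(a)=\left(\frac{\Delta(a)}{n_i^{\operatorname{rk}\Lambda^a}\,|\pi_0(S^a)|\,d_f(a)}\right)^{1/2}.$$

**Theorem 2.5.** *With the assumptions of (1.3),*
$$\operatorname{Tr}(\varphi\,|\,H^0(\mathcal M,L))=\sum_f\frac1{|\Phi_f^0|}\Big(\frac{d_f}{\Delta(f)}\Big)^{g_0-1+m/2}\sum_{(\rho,a)}\langle\varepsilon\rangle_{\rho,a}\prod_{i=1}^mw_i(a_i).$$
*Here $f$ runs over the $G^0$-conjugacy classes of regular elements of finite order in $\sigma(z)$, and $(\rho,a)$ over the types of $f$-bundles. Only finitely many terms are non-zero.*

The proof is given in §3. We first compute the volume which will appear in it.

Fix $\rho$. The form $\kappa$ and the orbifold fundamental class give a perfect pairing on $H^*(\mathcal X,\Lambda_{\bf Q})$. Let $v$ be the symplectic covolume of $H^1(\mathcal X,\Lambda)$, and $u$ the absolute determinant of the pairing between $H^0$ and $H^2$, all modulo torsion. Let $t_j$ be the order of the torsion of $H^j(\mathcal X,\Lambda)$.

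**Lemma 2.6.** *One has*
$$\frac{v\,t_2}{u\,t_1}=d_f^{\,g_0-1+m/2}\prod_i\frac{|H^2({\bf Z}/n_i,\Lambda)|}{\big(|\pi_0(S^{a_i})|\,d_f(a_i)\big)^{1/2}}.$$

*Proof.* Put $r_i=|\pi_0(S^{a_i})|$. This is the order of $H^1({\bf Z}/n_i,\Lambda)$, that is, of the torsion of $\Lambda/(1-a_i)\Lambda$. Let $\mathrm{vol}_0$ be the analogue of the left side for $H^*(X_0,\Lambda_0)$. By (2.1 a), the left side equals $\mathrm{vol}_0\prod_i|H^2({\bf Z}/n_i,\Lambda)|/r_i$.

Both sides of the lemma are homogeneous in $\kappa$ of degree $-\frac12\chi(X_0,\Lambda_0\otimes{\bf Q})$, so we may assume $\kappa$ integral. It then maps $\Lambda_0$ to its Verdier dual $\Lambda_0'$, shifted so as to be $\Lambda^*$ generically. The stalk of $\Lambda_0'$ at the $i$-th branch point is $R\mathrm{Hom}(\Lambda/(1-a_i)\Lambda,{\bf Z})$. Computing stalk by stalk, the alternating product of the orders of the cohomology groups of the cone is
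$$d_f^{\,2-2g_0-m}\prod_i d_f(a_i)/r_i .$$

On the other hand, by duality, the ratios $|\mathrm{coker}|/|\ker|$ of the maps $H^j(\Lambda_0)\to H^j(\Lambda'_0)$ for $j=0,1,2$ are $u$, $v^2t_2/t_1$ and $ut_1/t_2$, these numbers being now taken for $\Lambda_0$. So the same alternating product is $\mathrm{vol}_0^{-2}$. The lemma follows. ∎

## 3. The action of $\varphi$ on $H^0(\mathcal M,L)$

**(3.1)** Trivialize $Y$ along $O$, extending the given trivialization at $x$. The action of $\Psi$ on $Y|_O$ then embeds $\Psi$ in $\Gamma^O\rtimes\Psi$. For a subgroup $H$ of $G$ mapping onto $\Gamma$, let $\hat H\subset H^O\rtimes\Psi$ be the inverse image of this subgroup. Then $\hat G^0=(G^0)^O$ and $\hat G/\hat G^0=\Psi$. Restriction to $O$ defines a map $[\mathcal M/\Psi]\to B\hat G$.

For $\psi\in\hat G$ above $\varphi$, let $h\in\sigma(z)$ be the component at $x$ of $\psi^n$. The map $\psi\mapsto h$ induces a bijection on conjugacy classes under the identity components, and identifies the centralizers in these components. So $\psi$ is regular if and only if $h$ is. Similarly, $\psi\in\hat N$ is good if and only if $h$ is.

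Let $c$ be a $G^0$-invariant regular function on $\sigma(z)$. It defines a class function on $\hat G$, zero off the component above $\varphi$, hence a virtual representation with complex coefficients. Put
$$I(c)=\operatorname{Tr}(\varphi\,|\,H^*(\mathcal M,L\otimes c))=|\Psi|\cdot\chi([\mathcal M/\Psi],L\otimes c).$$
By Proposition 1.7, the trace we want is $I(1)$.

**Proposition 3.2.** *The linear form $I$ is a finite linear combination of evaluations at regular elements.*

*Proof.* Choose a Borel subgroup and a maximal torus $\hat B\supset\hat T$ of $\hat G^0$. Let $\tilde T$ be the normalizer of this pair in $\hat G$, and $\Xi$ the character group of $\tilde T$. Let $W'$ be the subgroup of the Weyl group of $\hat G^0$ fixed by $\varphi$. Let $\mathcal N\to\mathcal M$ be the bundle of Borel reductions along $O$.

For a representation $\mu$ of $\tilde T$, put $J(\mu)=\operatorname{Tr}(\varphi|H^*(\mathcal N,L\otimes\mu))$. The weight spaces of $\hat T$ moved by $\varphi$ do not contribute, and the others split into characters of $\tilde T$. So $J$ is determined by its values on $\Xi$, and $J(\mu)$ depends only on the character of $\mu$ on the component above $\varphi$.

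Let $p(\psi)=\det(1-\psi)$ on the cotangent space at the origin of $\hat G^0/\hat B$. Since $\varphi$ permutes the Schubert classes, pushing forward the relative differential forms gives $J(pc)=|W'|\,I(c)$. The function $p$ vanishes at non-regular elements. So it suffices to prove that $J$ is periodic under a subgroup of finite index of $\Xi$, for $J$ is then a finite combination of evaluations. We use two symmetries.

(a) By the fixed point formula on $\hat G^0/\hat B$, the direct image of $\mu$ has character $\sum_{w\in W'}w(\mu/p)$ above $\varphi$. Hence $J(\mu)=J(w\mu\cdot p/wp)$ for $w\in W'$, and $p/wp$ is a character up to sign. On $\hat T$ this is the usual dot action, the positive roots being the weights of the tangent space.

(b) Consider an orbit of $\varphi$ on the set of simple factors of $\hat G^0$, with highest roots $\theta_1,\dots,\theta_l$. The parahoric subgroup defined by the $l$ corresponding affine simple roots gives an equivariant fibration of $\mathcal N$ with fibres $({\bf P}^1)^l$ (see [T-W, §3]). Its relative canonical bundle is given by some $\beta\in\Xi$ restricting to $\sum\theta_j$. On each line, $L\otimes\mu$ has degree
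$$d(\mu)=\tfrac12k(\theta_1^\vee,\theta_1^\vee)-\langle\mu,\theta_1^\vee\rangle .$$
For a line bundle $F$ of degree $d\ge-1$ on ${\bf P}^1$ there is a canonical isomorphism $H^0(F)\cong H^1(F\otimes K^{d+1})$. Hence $J(\mu)=\pm J(\mu+(d(\mu)+1)\beta)$. The sign, which accounts for the shift and for the permutation of the factors, depends only on the parity of $d(\mu)$.

Compose (b) with (a) for $w=\prod s_{\theta_j}$. We get an affine automorphism of $\Xi$ which, modulo torsion, is translation by $\frac12\kappa(\theta_1^\vee,\theta_1^\vee)\sum\theta_j\ne0$. A power of it is a translation of $\Xi$, and a further power preserves $J$ without sign.

By (a), the group of periods of $J$ is stable under $W'$. A non-zero $W'$-stable subspace of $\hat{\mathfrak t}_{\bf R}^\varphi$ contains a non-zero dominant element, on which one of the sums $\sum\theta_j$ is positive. Therefore the periods span $\Xi\otimes{\bf Q}$. ∎

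**(3.3)** We now write down the Lefschetz formula for $N$-bundles. Let $\mathcal M^N$ be the stack of $N$-bundles $E$ with an isomorphism $E/(N\cap G^0)\cong Y$. As in (1.2 a), a trace on $\mathcal M^N$ is $|W_0|^{-1}$ times the sum of the traces on the stacks $\mathcal M_\tau(N)$, over the lifts $\tau:\Pi\to W$ of $\sigma$.

Fix $\tau$, and put $w=\tau(z)$, $S=(T^w)^0$ and $C=(T^\Pi)^0$. The $T$-conjugacy classes in $wT$ fixed by $\Pi$ form finitely many orbits under $C$. Choose in each orbit an element $f$ of finite order, regular if possible. Let $n_f$ be the number of $s\in C$ such that $fs^n$ is $T$-conjugate to $f$. Define $f$-bundles as in (2.1), using the centralizer of $f$ in $N$, and let $Q$ run over their components with monodromy lifting $\tau$.

Take the norm of a Poincaré bundle on a curve $X'$ which is étale over $X$, Galois over $\mathcal X$, and trivializes the monodromy. Twisting a fixed $f$-bundle by it gives a family of $f$-bundles over an abelian variety isogenous to $Q$. On $X'$ this family is an $S$-bundle whose Chern class has no Künneth component of type $(0,2)$. All Chern characters on $Q$ are computed with this family. We write $\mathrm{ch}_\psi(F)=\sum_\mu\mu\,\mathrm{ch}(F_\mu)$, where $F_\mu$ is the eigen-sub-bundle of $\psi$.

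**Lemma 3.4.** *Let $F$ be an equivariant $K$-theory class on $\mathcal M_\tau(N)$, zero on almost all components. Then*
$$\operatorname{Tr}(\varphi\,|\,H^*(F))=\frac{\det'\big(1-\varphi^{-1}\,|\,R\Gamma(X,E(\mathfrak t))\big)}{|\pi_0(T^w)|\,|\pi_0(S^\Pi)|}\sum_f\frac1{n_f}\sum_Q\int_C\int_Q\mathrm{ch}_{\tilde\varphi s}(F)\,ds,$$
*where $ds$ is the Haar measure of mass $1$ on the compact form of $C$.*

*Proof.* The stack is a gerbe under $T'=T^{\pi_1X}$ over a disjoint union $P$ of abelian varieties. Its cohomology is that of the $T'$-invariant part $\bar F$ of $F$ on $P$. Both sides depend only on the part of $F$ fixed by $(T')^0$. We may therefore assume that this group acts trivially, and the Chern characters are then independent of the choice of a family.

The normal bundle of $P^\varphi$ in $P$ is trivial. By the holomorphic Lefschetz formula, the trace is
$$\det{}'\big(1-\varphi^{-1}|H^1(X,E(\mathfrak t))\big)^{-1}\int_{P^\varphi}\mathrm{ch}_\varphi(\bar F).$$
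The isomorphism classes of pairs $(E,\tilde\varphi)$ form a torsor $\mathcal I\to P^\varphi$ under the group of coinvariants $T'_\varphi$. The class $\mathrm{ch}_\varphi(\bar F)$ is the average of $\mathrm{ch}_{\tilde\varphi}(F)$ along the fibres.

The class of $\tilde\varphi^n$ at $x$ is fixed by $\Pi$, so it lies in the orbit of one of the elements $f$. The map $(E,\tilde\varphi,s)\mapsto(E,\tilde\varphi s)$ makes $\coprod Q\times C$ a covering of the corresponding part of $\mathcal I$, of degree $n_f\,[T^w:S\,T^\Pi]$.

Haar measure on $T'_\varphi$ pulls back to $ds$ times the ratio $|\ker|/|\mathrm{coker}|$ of $C\to T'_\varphi$. Factoring this map through $T^\Pi$, we find that the ratio is
$$\det{}'\big(1-\varphi^{-1}|H^0(X,E(\mathfrak t))\big)\,/\,|\pi_0(T^\Pi)| .$$
Finally $[T^w:S\,T^\Pi]\,|\pi_0(T^\Pi)|=|\pi_0(T^w)|\,|\pi_0(S^\Pi)|$. ∎

**(3.5)** Let $\nu=-R\Gamma(X,E(\mathfrak g/\mathfrak t))$, and assume that $f$ is good and regular. For a $\Pi$-invariant form $b$ on $\Lambda$, let $\Theta(b)\in H^2(Q,{\bf Q})$ be the class defined by $b$ and the cup product on $X$, with the sign which makes it positive for $b>0$. Then
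$$c_1(L)|_Q=\Theta(k),\qquad \int_Q\exp\Theta(\kappa)=n^{\dim Q}v .$$

Take $s\in C$ with $h=fs^n$ regular, and let $\mathfrak q_\lambda$ be the eigenspaces of $h$ in $\mathfrak g/\mathfrak t$. By Grothendieck–Riemann–Roch, the part of positive degree of $\mathrm{ch}(-R\Gamma E(\mathfrak q_\lambda))$ is $\Theta(\operatorname{Tr}_{\mathfrak q_\lambda})$.

If $n\nmid j$, the equivariant Chern character for $(\tilde\varphi s)^j$ is a sum over the fixed points of $\varphi^j$. It has no term of positive degree, because the fibres of $E(\mathfrak q_\lambda)$ at these points are sums of algebraically trivial line bundles, and so are their direct summands. Hence each eigenvalue $\mu$ of $\tilde\varphi s$ with $\mu^n=\lambda$ receives the same share:
$$\mathrm{ch}(\nu_\mu)=\operatorname{rk}\nu_\mu+\Theta_\mu,\qquad\Theta_\mu=\Theta_{1/\mu}=\tfrac1n\Theta(\operatorname{Tr}_{\mathfrak q_\lambda}).$$

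So $\nu_\mu$ contributes the factor $(1-\mu^{-1})^{\operatorname{rk}\nu_\mu}\exp(\Theta_\mu/(\mu-1))$ to $\mathrm{ch}_{\tilde\varphi s}\lambda_{-1}(\nu^*)$. Since $\frac1{\mu-1}+\frac1{\mu^{-1}-1}=-1$, we obtain
$$\frac{\mathrm{ch}_{\tilde\varphi s}(L)}{\mathrm{ch}_{\tilde\varphi s}\lambda_{-1}(\nu^*)}=\varepsilon_L\cdot\det\big(1-(\tilde\varphi s)^{-1}\,|\,R\Gamma E(\mathfrak g/\mathfrak t)\big)\cdot\exp\Theta(\kappa).\tag{3.5 a}$$

In the determinant, group $\mu$ with $\mu^{-1}$. By (2.2 b) the resulting exponents of $1-\mu$ are bounded, and $1-\mu$ divides $\Delta(fs^n)$ as a function of $s$. So for $q$ large, independently of $Q$, the product of (3.5 a) with $\Delta(fs^n)^q$ is regular on $C$ and vanishes where $\Delta(fs^n)$ does.

The next lemma is a variant of the localization theorem of Segal and Thomason [Th]. In it, $K$-groups have complex coefficients, and $\chi^H$ is the dimension of the invariant part of the Euler characteristic.

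**Lemma 3.6.** *Let $H$ be a reductive group, $N_H$ the normalizer of a maximal torus $T_H$, and $\mathbf 1$ the indicator function of the good elements of $N_H$. Let $U$ be a smooth $H$-variety with a projective good quotient. Let $U_1\subset U$ be a smooth closed $N_H$-stable subvariety, with normal bundle $\mathcal V$, such that $U_1/\!/T_H$ is projective. Let $a$ be a regular class function on $H$ such that every good $h$ with $a(h)\ne0$ is regular and has all its fixed points in $U_1$.*

*Then for all large $q$ the following holds. For every $F\in K^H(U)$ there is a class $F_1\in K^{N_H}(U_1)$, divisible by $\mathbf 1a$, such that*
$$\lambda_{-1}(\mathcal V^*)F_1=\mathbf 1a^qF|_{U_1},\qquad\chi^H(U,a^qF)=\chi^{N_H}\big(U_1,\lambda_{-1}(\mathfrak h/\mathfrak t_H)F_1\big).$$

*Proof.* Let $\mathcal O(1)$ be the pull-back of a sufficiently ample bundle on $U/\!/H$. Choose invariant sections $s_j$ whose non-vanishing loci are affine and cover $U$. A large enough finite-dimensional $H$-module of sections containing them embeds $U$ as a closed subvariety of the open set $\bigcup\{s_j\ne0\}$ of a projective space. Let $\bar U$ and $\bar U_1$ be the closures of $U$ and $U_1$. Since $U/\!/H$ and $U_1/\!/T_H$ are complete, $U$ is the whole $H$-semi-stable locus of $\bar U$, and $U_1$ is the whole $T_H$-semi-stable locus of $\bar U_1$.

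Let $\bar U_2$ be the $T_H$-unstable locus of $\bar U$. Suppose that a good regular element $h$ fixes a point of $\bar U\smallsetminus U$. The optimal destabilizing one-parameter subgroups of that point form a torsor under a unipotent group [K], on which the semi-simple element $h$ has a fixed point. This subgroup commutes with $h$, so it lies in $T_H$, and the point lies in $\bar U_2$. Thus $\mathbf 1a$ vanishes on all stabilizers of points of $U'=\bar U\smallsetminus(\bar U_1\cup\bar U_2)$.

It follows that a power $(\mathbf 1a)^{q-1}$ kills the Grothendieck group of coherent $N_H$-sheaves on $U'$. Indeed, by Luna's theorem some non-empty invariant open subset becomes a product of an orbit and a variety with trivial action, after a finite free base change of its quotient. On such a subset $\mathbf 1a$ acts by zero. We conclude by noetherian induction.

Extend $F$ to a class $\bar F$ of coherent $H$-sheaves on $\bar U$. We can write $\mathbf 1a^q\bar F=\bar F_1+\bar F_2$, where $\bar F_j$ comes from $\bar U_j$ and is divisible by $\mathbf 1a$. Put $F_1=\bar F_1|_{U_1}$. The first identity is then the self-intersection formula.

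By Weyl's integration formula, which follows from the description of regular classes in (1.4), the mean of a class function $b$ over the compact form of $H$ equals the mean of $\mathbf 1\cdot\lambda_{-1}(\mathfrak h/\mathfrak t_H)\cdot b$ over that of $N_H$. Apply this to $b=a^q\chi(\bar U,\bar F(l))$. For $l\gg0$, invariant Euler characteristics may be computed on the semi-stable loci, and $\bar F_2$ contributes nothing. This proves the second identity for $F(l)$ and $F_1(l)$. Both sides are polynomials in $l$, so it holds for $l=0$. ∎

**Proposition 3.7.** *For $q$ large and all $c$, the number $I(\Delta^qc)$ is $|W_0|^{-1}$ times the sum over $\tau$ of the expressions of Lemma 3.4, in which only the good regular $f$ are kept, and $\mathrm{ch}_{\tilde\varphi s}(F)$ is replaced by $(\Delta^qc)(fs^n)$ times (3.5 a).*

*Proof.* By (1.6), $I(\Delta^qc)$ is the sum of the traces of $\varphi$ on $H^*(\mathcal Z_\xi,L\otimes\Delta^qc\otimes\mathcal E_\xi)$, over the strata fixed by $\varphi$. For these strata $H=G_\xi$ maps onto $\Gamma$, and $[\mathcal Z_\xi/\Psi]=[U/\hat H]$, where $U$ is the variety of bundles trivialized along $O$. Let $U_1$ be the analogous variety for $N\cap H$. It is closed in $U$ by (1.5), and its quotient by $T^O$ is a finite union of abelian varieties.

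An element of $N\cap H$ is good for $H$ if and only if it is good for $G$, as one sees by adding a large multiple of $\xi$ to a fixed vector. Let $\psi$ be good, with $\Delta(h)\ne0$, and suppose that it fixes a point of $U$. Then $\psi$ extends to a lift $\tilde\varphi$. The automorphism $\tilde\varphi^n$ reduces the bundle to $Z_h\cap H\subset N$, compatibly with the trivialization. So Lemma 3.6 applies, with $a=\Delta$.

One value of $q$ works for all $\xi$. Indeed there are finitely many groups $H$. For each of them, twisting by $\mathcal O_X(O')$ through a central cocharacter, where $O'$ is another free orbit, leaves finitely many pairs $(U,U_1)$ up to equivariant isomorphism.

We have $\mathcal V=(\mathfrak h/\mathfrak t)^O-R\Gamma E(\mathfrak h/\mathfrak t)$. Apply Lemma 3.6 to the product of $L\otimes c$ with each graded piece of $\mathcal E_\xi$, and compute the result by Lemma 3.4. Divisibility by $\mathbf 1\Delta$ kills the terms where $f$ is not good, and those where $\Delta$ vanishes on all of $fC$.

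For the other terms, the sum of the integrands over the graded pieces makes sense in the completion of the ring $\mathcal O(C)$ with respect to the weights of $\xi$. This completion is a domain. Since $\nu=\nu_\xi-R\Gamma E(\mathfrak h/\mathfrak t)$, the sum is the expansion of $(\Delta^qc)(fs^n)$ times (3.5 a). By (3.5) this function is regular, so it equals its expansion.

Finally, every $N$-bundle has a slope, and reduces canonically to the centralizer of that slope in $N$. So each fixed component of $\mathcal M^N$ occurs for exactly one $\xi$. ∎

**(3.8)** *Proof of Theorem 2.5.* Put $F_Q(s)=(\Delta^qc)(fs^n)\cdot(\varepsilon_L\delta)(E,\tilde\varphi s)$. This is a regular function on $C$. By Proposition 3.7,
$$I(\Delta^qc)=\frac1{|W_0|}\sum_{\tau,f}\frac1{n_f\,|\pi_0(T^w)|}\sum_{\rho\text{ lifting }\tau}\frac{n^{\dim Q}v}{t_1}\sum_Q\int_CF_Q(s)\,ds .$$

Let $\Lambda''$ be a torsion-free subgroup of finite index of $H^2(\mathcal X,\Lambda)$, contained in the image of $\Lambda'$. By Lemma 2.3, $F_{Q+\eta}=F_Q\cdot s^{-n\kappa(\eta,\cdot)}$ for $\eta\in\Lambda''$. The common kernel $C''$ of these characters is finite, of order $n^{\dim C}u\,[H^2:\Lambda'']/t_2$.

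By Poisson summation, $\sum_\eta\int_CF_{Q+\eta}\,ds$ is the mean of $F_Q$ over $C''$. If $s$ has finite order and is not in $C''$, the mean of $F_{Q+\eta}(s)$ over $\eta$ is zero. Hence
$$\sum_Q\int_CF_Q(s)\,ds=\frac{t_2}{n^{\dim C}u}\sum_{s\text{ of finite order}}\ \operatorname*{mean}_Q\,F_Q(s).$$
The sum on the right is finite, and the same argument gives the finiteness asserted in the theorem.

Replacing $\tilde\varphi$ by $\tilde\varphi s$ identifies $f$-bundles with $h$-bundles, where $h=fs^n$. Each $T$-class of $h$ is obtained $n_f$ times, and $|\Phi_h^0|$ is $|\pi_0(T^w)|$ times the order of the stabilizer of this class in $W_0$. By (1.4), therefore,
$$I(\Delta^qc)=\sum_h\frac{(\Delta^qc)(h)}{|\Phi_h^0|}\sum_\rho\frac{v\,t_2}{u\,t_1}\ \operatorname*{mean}_Q\big(\varepsilon\cdot n^{\dim Q-\dim C}|\delta|\big),$$
where $h$ runs over the regular classes of finite order in $\sigma(z)$.

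For a given $\rho$ which occurs, the number of types is $\prod_i|H^2({\bf Z}/n_i,\Lambda)|$. Substituting (2.2 c) and Lemma 2.6, we find the right side of the theorem, with the term of $f$ multiplied by $(\Delta^qc)(f)$.

Choose for $c$ a polynomial in $\Delta$ such that $\Delta^qc=1$ at the finitely many classes occurring there or in Proposition 3.2. This is possible because all these classes are regular. Then $I(\Delta^qc)=I(1)$, and the theorem follows. ∎

## 4. Formulas

**(4.1)** Let $V$ be a virtual representation of $G$, of dimension $0$ and with trivial determinant, such that $\kappa=\operatorname{Tr}_V+\frac12\operatorname{Tr}_{\mathfrak g}$ is positive definite. We take $L=\mathcal D_V$ with its natural linearization. The condition on the dimension is only a normalization: it makes $\varphi$ act trivially at the trivial bundle.

For $\mu=e(t)$ with $0\le t<1$, put $B(\mu)=t-\frac12$. Put $B^\circ(\mu)=B(\mu)$ for $\mu\neq1$, and $B^\circ(1)=0$. Both functions satisfy $\sum_{\mu^l=\lambda}B(\mu)=B(\lambda)$. Writing characters of $S$ additively, define
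$$\omega_f=\sum_\lambda\big(B(\lambda)\det V_\lambda+\tfrac12B^\circ(\lambda)\det\mathfrak g_\lambda\big)\in\Lambda^*\otimes{\bf Q},$$
$$\vartheta_i(a)=e\Big(\sum_{l=1}^{n_i-1}\frac l{n_i}\big(\operatorname{Tr}_VB(\zeta_i^{-l}a)+\tfrac12\operatorname{Tr}_{\mathfrak g}B^\circ(\zeta_i^{-l}a)\big)\Big).$$

The argument of $1-\mu^{-1}$ is $-\pi B^\circ(\mu)$, and $\sum_\mu\chi_\mu(V)=0$. Hence $\varepsilon=e\big(-\sum_\mu(B(\mu)\chi_\mu(V)+\frac12B^\circ(\mu)\chi_\mu(\mathfrak g))\big)$. Now substitute (2.2 a). The terms in $1-g_0$ add up to an integer, and we are left with
$$\varepsilon=e\big(-\langle\omega_f,\xi\rangle/n\big)\prod_i\vartheta_i(a_i).\tag{4.1 a}$$
In particular, on the whole of $\mathcal M_\sigma(G)$, the mean $\langle\varepsilon\rangle_{\rho,a}$ vanishes unless $\omega_f$ is a character of $S$.

**Lemma 4.2.** *Let $\omega$ be a $\Phi_f$-invariant character of $S$. Lift $\rho(A_j),\rho(B_j)$ to elements $\tilde A_j,\tilde B_j$ of $Z_f$, and put $s=\prod[\tilde A_j,\tilde B_j]\prod a_i^{\beta_i}\in S$. Then $e(\langle\omega,\xi\rangle/n)=\omega(s)$.*

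*Proof.* The number $\omega(s)$ does not depend on the choices, because $S$ is central modulo $\ker\omega$. Remove from $X$ small discs around the points of $O$. On the complement every $2$-form with values in the flat bundle $E(\mathfrak s)$ is exact. So $E$ has an invariant unitary connection which is flat there.

The holonomy of this connection lifts the generators of $\Pi$ to $Z_f$, with $u_i$ going to $a_i$, and $s$ becomes the holonomy along the boundary of one disc. Each of the $n$ discs carries the same part of the curvature. By Stokes' formula $\omega(s)=e(\pm\langle\omega,\xi\rangle/n)$, with a universal sign. The line bundle $\mathcal O_X(O_i)$, for which $a_i=\zeta_i$, shows that the sign is $+$. ∎

Let $\mathcal J$ be the set of conjugacy classes of pairs $j=(f,\Omega)$ of the following kind: $f\in G$ is regular of finite order, $\omega_f$ is a character of $S$, and $\Omega$ is an irreducible representation of $Z_f$ on which $S$ acts by $\omega_f$. Put
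$$S_{0j}=\frac{\dim\Omega}{|\Phi_f|}\sqrt{\frac{\Delta(f)}{d_f}},\qquad R_i(j)=\frac1{|\Phi_f|}\sum_{a^{n_i}=f}w_i(a)\,\vartheta_i(a)\operatorname{Tr}_\Omega(a^{-\beta_i}),$$
where $a$ is taken up to $S$-conjugacy.

**Theorem 4.3.** *The set $\mathcal J$ is finite, and*
$$\operatorname{Tr}(\varphi\,|\,H^0(\mathcal M_G,\mathcal D_V))=\sum_{j\in\mathcal J}S_{0j}^{\,2-2g_0-m}\prod_{i=1}^mR_i(j).$$

*Proof.* Finiteness follows from Theorem 2.5 with $\varphi=1$ and $\rho$ trivial on $\pi_1(X)$.

Average that theorem by (1.2 a). Then $f$ runs over the $G$-conjugacy classes, $|\Phi_f^0|$ is replaced by $|\Phi_f|$, and $\rho$ is no longer required to lift a given $\sigma$. By the presentation of $\Pi$, a type is a choice of $2g_0$ elements of $\Phi_f$ and of the $a_i$, subject to the condition $s\in S$. By (4.1 a) and Lemma 4.2, its phase is $\omega_f(s)^{-1}\prod\vartheta_i(a_i)$.

Decomposing the representation of $Z_f$ induced by $\omega_f$ shows that the function $\omega_f(s)^{-1}$, extended by zero outside $S$, equals $|\Phi_f|^{-1}\sum_\Omega\dim\Omega\cdot\operatorname{Tr}_{\Omega^*}(s)$.

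We now apply Schur's lemma in $\Omega^*$. The sum of the commutators $[\tilde A,\tilde B]$ over $\Phi_f^2$ acts by $(|\Phi_f|/\dim\Omega)^2$. The sum $\sum_aw_i(a)\vartheta_i(a)a^{\beta_i}$ acts by $|\Phi_f|R_i(j)/\dim\Omega$. So the term of $f$ is
$$\Big(\frac{d_f}{\Delta(f)}\Big)^{g_0-1+m/2}\sum_\Omega\Big(\frac{|\Phi_f|}{\dim\Omega}\Big)^{2g_0-2+m}\prod_iR_i(f,\Omega).\qquad∎$$

We return to the setting of [B]. Let $G={\bf PGL}_r$ with $r$ prime, and let $k\ge0$ be a multiple of $r$, divisible by $4$ if $r=2$. The adjoint representation has Dynkin index $2r$, and the Adams operation $\psi^r({\bf C}^r)$ has index $r^2$. So there is a $V$ of dimension $0$ and index $k$. Automorphisms of finite order of a semi-stable bundle act trivially on $\mathcal D_V$. Hence $\mathcal D_V$ descends to the moduli space, where it is the bundle $\mathcal D^k$ of [B].

Let $P$ be the weight lattice of ${\bf SL}_r$, with roots of square length $2$, and let $\rho_G$ be the half-sum of the positive roots. For a dominant weight $\lambda$ of level at most $k$, put $t=(\lambda+\rho_G)/(k+r)$ and
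$$\Sigma(t)=\big(r(k+r)^{r-1}\big)^{-1/2}\prod_{\alpha>0}2\sin\pi(\alpha,t),$$
$$\gamma_i(\lambda)=n_i^{-\frac{r-1}2}\sum_{\eta\in P/n_iP}(-1)^{(2\rho_G,\eta)}\ e\Big(-\frac{k+r}{n_i}\Big(\frac{b_i(\eta,\eta)}2+(t,\eta)\Big)\Big)\ \Sigma\Big(\frac{t+b_i\eta}{n_i}\Big),$$
$$T_\lambda=\Sigma(t)^{2-2g_0-m}\prod_i\gamma_i(\lambda).$$
Finally let $\varpi=e\big(\frac12\sum_\mu B^\circ(\mu)\big)$, where $\mu$ runs over the eigenvalues of $\varphi$ on $H^1(X,\mathcal O_X)$.

**Corollary 4.4.** *With $\lambda$ running over the dominant weights of level at most $k$ in the root lattice,*
$$\operatorname{Tr}(\varphi\,|\,H^0(M_{{\bf PGL}_r},\mathcal D^k))=\varpi^{r^2-1}\,r^{1-2g_0}\Big(\sum_\lambda T_\lambda+(r^{2g_0}-1)\,T_{k\rho_G/r}\Big).$$

*Proof.* Write $f=e(t)$ with $t$ in the open alcove. One class $f_0$ has $t=\rho_G/r$ and $Z_{f_0}=T\rtimes{\bf Z}/r$. Every other regular class has $Z_f=T$ and comes from $r$ values of $t$.

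The elements of $Z_{f_0}$ outside $T$ have order $r$, so they are not roots of $f_0$. Thus the $a_i$ always lie in $T$, and there are $|\Phi_f|^{2g_0}$ choices for $\rho$. The lifts $\tilde A_j,\tilde B_j$ can be chosen to commute, so all these choices contribute equally. We may therefore take $\rho=1$.

Consider the $T$-bundle $\mathcal O(\sum\eta_iO_i)$, with $\eta_i\in P$, and multiply its natural linearization by $e(t/n)$. It has $a_i=e((t+b_i\eta_i)/n_i)$. If all the $\eta_i$ vanish, its phase is $\varpi^{r^2-1}$.

Filter by the order of the pole along $O_i$. For $\alpha>0$ put $l=(\alpha,\eta_i)$ and $y=e((\alpha,t)/n_i)$. If $l\ge0$, the roots $\pm\alpha$ multiply $\delta$ by
$$\frac{\prod_{j=1}^l(1-\zeta_i^{-j}y^{-1})}{\prod_{j=0}^{l-1}(1-\zeta_i^jy)}=(-y)^{-l}\,e\Big(-\frac{b_il^2}{2n_i}\Big)\frac{\sin(\pi(\alpha,t+b_i\eta_i)/n_i)}{\sin(\pi(\alpha,t)/n_i)},$$
and the right side is also the correct factor for $l<0$. In the same way, $\varepsilon_L$ is multiplied by $e\big(-\frac k{n_i}(\frac12b_i(\eta_i,\eta_i)+(t,\eta_i))\big)$.

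Along the free orbit $O$, the same computation multiplies $\varepsilon$ by $e(-(\lambda,\eta))$, where $\lambda=(k+r)t-\rho_G$. So $f$ contributes only if $\lambda$ is in the root lattice. Since $d_f=(k+r)^{r-1}/r$, its contribution to Theorem 2.5 is then $\varpi^{r^2-1}r^{2-2g_0}|\Phi_f|^{2g_0-1}T_\lambda$. ∎

**(4.5)** For $\varphi=1$ this is Corollary 3.4 of [B]. Theorem 2.5 also separates the degrees. For $\varphi=1$ and $\rho\ne1$, the $f_0$-bundles form $r$ components, one in each degree, with $\varepsilon=1$. They contribute $(1-r^{-2g})(\frac kr+1)^{(r-1)(g-1)}$ to each degree, which is the correction term of [B, Proposition 3.3].

As a check with $\varphi\neq1$, take $r=2$, $k=4$ and the hyperelliptic involution in genus $2$. The three numbers $T_\lambda$ are $\frac1{12},\frac13,\frac1{12}$, so the trace is $1$. Directly, $\mathcal D^4$ is the anticanonical bundle. On $M_2^0={\bf P}^3$ the involution acts trivially, and the $J_2$-invariant sections have dimension $5$. On $M_2^1$, an intersection of two diagonal quadrics in ${\bf P}^5$, it changes an odd number of signs. So it acts by $-1$ on the $4$-dimensional space of invariant sections, and the total is $5-4=1$.

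**(4.6)** Let $r$ and $d$ be arbitrary. For $g\ge3$, every automorphism of $M_r^d$ has the form $E\mapsto\varphi_*E\otimes\alpha$ or $E\mapsto\varphi_*E^*\otimes\alpha$, with $\varphi\in\operatorname{Aut}X$ and $\alpha$ a line bundle [K-P]. All of these fall under Theorem 2.5, at every level.

Indeed, bundles with the given determinant are ${\bf SL}_r$-bundles twisted by the $\mu_r$-gerbe of $r$-th roots of that determinant. The bundle $\alpha$ identifies the direct image of this gerbe with the gerbe itself, or with its inverse in the second case. Since the mapping torus of $\varphi$ is a $K(\Pi,1)$, these data amount to an extension of $\Pi$ by $\mu_r$, on which $\Pi$ acts through a sign character.

The extension splits over a subgroup of finite index, namely $\pi_1(X')\times\langle z^{2r}\rangle$, where $X'$ is the covering with group $H_1(X,{\bf Z}/r)$. So it comes from an extension $\tilde\Gamma$ of a finite quotient $\Gamma$ of $\Pi$, through which the sign character factors. Take $G=({\bf SL}_r\rtimes\tilde\Gamma)/\mu_r$, the elements of sign $-1$ acting by inverse transpose, and let $\sigma$ be the projection $\Pi\to\Gamma$. Then $\mathcal M_\sigma(G)$ is the moduli stack of $M_r^d$, and $\varphi$ acts on it by the given automorphism.

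Averaging the traces gives the dimension of the spaces of theta functions on the quotient of $M_r^d$ by any group of automorphisms. The case treated in [B] is that of $J_r$ with $r$ prime.

## 5. Relations with Conformal Field Theory

**(5.1)** The mapping torus of $\varphi$ is a Seifert manifold over a surface of genus $g_0$, with $m$ exceptional fibres. In a rational Conformal Field Theory, the trace of $\varphi$ on the space of conformal blocks should be, up to a framing factor,
$$\sum_jS_{0j}^{2-2g_0-m}\prod_iU^{(i)}_{j0}.$$
Here $j$ runs over the primary fields, and $U^{(i)}$ represents the element of ${\bf SL}_2({\bf Z})$ which glues in the $i$-th fibre (see [Ba], [H-T]).

Theorem 4.3 has exactly this form. For $G$ simply connected, $\mathcal J$ is the set of dominant weights of level at most $k$. For ${\bf PGL}_r$ with $r$ prime, the $r$ fields attached in [B, §4] to the fixed weight are the $r$ representations $\Omega$ of $Z_{f_0}$. For $G$ finite, $\mathcal J$ is the set of simple modules of the Drinfeld double.

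*Remark 5.2.* The proof uses neither factorization nor the mapping class group. We have not shown that the $R_i(j)$ are matrix coefficients of a representation of ${\bf SL}_2({\bf Z})$. For a line bundle which is not a determinant, Theorem 2.5 is still a finite formula, but we have not given a closed expression for the roots of unity $\varepsilon_L$.
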